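# A one-based theory with no distal expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an ω-stable, one-based structure of Morley rank 2 that has no distal expansion, although each of its definable relations is the restriction of a relation definable in one fixed distal structure. Thus the strong Erdős–Hajnal property, the distal regularity lemma and distal cell decompositions do not imply the existence of a distal expansion, even for stable theories. This settles the NIP case of a problem of Tong for binary relations. The obstruction is a new counting theorem: a class of finite structures uniformly definable in a distal structure has at most $2^{s(\log s)^{1-\varepsilon}}$ isomorphism types of size at most $s$, for some $\varepsilon>0$ and all large $s$.

## 1. Introduction

Distal theories were introduced by Simon [Si] as the purely unstable NIP theories. Chernikov and Starchenko [CS1] showed that every relation $R\subseteq U\times V$ definable in a distal structure has the following two properties. A product set is called *homogeneous* if it is contained in $R$ or disjoint from $R$.

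- *The strong Erdős–Hajnal property.* There is $\delta>0$ such that all finite $A\subseteq U$ and $B\subseteq V$ have subsets of sizes at least $\delta|A|$ and $\delta|B|$ whose product is homogeneous.
- *The distal regularity lemma.* For every $\delta>0$, all finite $A\subseteq U$ and $B\subseteq V$ have partitions into $\mathrm{poly}(1/\delta)$ parts such that the non-homogeneous products of parts contain at most $\delta|A||B|$ pairs.

Such relations also admit distal cell decompositions and cuttings [CGS]. All these properties pass to reducts. This motivates the question, emphasized in [ACGZ], of which NIP structures have distal expansions. In particular, are these necessary combinatorial conditions sufficient?

### Previous results

Distal expansions are known to exist for differentially closed fields of characteristic zero [ACGZ], for graphs of bounded twin-width [BL], and for all ordered abelian groups [Ok].

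They do not exist for infinite fields of positive characteristic [CS1], or for certain monadically stable graphs [JNOS, BL]. As far as I know, every previous NIP example without a distal expansion is detected by a failure of the strong Erdős–Hajnal property.

Tong [T1, Theorem 5.6] gave a relation that satisfies the distal regularity lemma and is not definable in any distal structure. This settles the question when NIP is not assumed. He then asked whether a relation $\varphi$ on a set $M$ that satisfies the regularity lemma must have a distal expansion if $(M,\varphi)$ is NIP [T2, Problem 5.24, case $k=1$].

One-based stable theories are a natural test case. Chernikov and Starchenko [CS2] proved that all their definable binary relations have the strong Erdős–Hajnal property, linear Zarankiewicz bounds, and (not necessarily definable) distal cell decompositions. Those decompositions use auxiliary linear orders. Naming a linear order can destroy NIP [SS], but this does not rule out other distal expansions.

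### New results

**Theorem A.** *There is a countable structure $M$, in a language consisting of four unary functions and constants, with the following properties.*

1. *$\operatorname{Th}(M)$ is ω-stable, one-based, and of Morley rank 2.*
2. *There is a distal structure $D\supseteq M$ such that, for every $k$, each definable subset of $M^k$ has the form $Y\cap M^k$ with $Y$ definable in $D$.*
3. *No model of $\operatorname{Th}(M)$ is definable in a distal structure. In particular, no model has a distal expansion. The same holds for the reduct $(M,E)$ to a single definable graph relation.*

By (2), every relation definable in $M$ has every property of distal relations that is inherited by restrictions. This includes the strong Erdős–Hajnal property and the distal regularity lemma, also in their hypergraph forms. The ω-stable graph $(M,E)$ therefore answers Tong's question negatively. In the terminology of [W], the theorem also shows that trace definability in a distal structure does not imply having a distal expansion.

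By (2), no condition inherited by restrictions of definable relations can prove (3). We use a different invariant.

The *size* of a finite relational structure $A$ is $|A|+\sum_R|R^A|$. A class of finite structures is *uniformly definable* in a structure $N$ if there are formulas $\xi(x;w)$ and $\rho_R(x_1,\dots,x_k;w)$ such that each member is isomorphic, for some parameter $c$, to the structure with universe $X=\xi(N;c)$ and relations $X^k\cap\rho_R(N;c)$. Variables may be finite tuples. A class of structures is *NIP* if each partitioned formula has bounded VC-dimension across the class.

**Theorem B.** *Let $\mathcal A$ be a class of finite structures in a finite relational language. Suppose that one of the following holds:*

- *(i) $\mathcal A$ is uniformly definable in a distal structure;*
- *(ii) each member of $\mathcal A$ can be given a linear order so that the resulting class is NIP.*

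*Then there is $\varepsilon>0$ such that, for all large $s$, the members of $\mathcal A$ of size at most $s$ fall into at most $2^{s(\log s)^{1-\varepsilon}}$ isomorphism types.*

**Corollary C.** *However one chooses a linear order on each finite cubic graph, the resulting class has the independence property.*

For *hereditary* NIP classes of ordered graphs, an exponential bound is known [B+2]. It rests on the Marcus–Tardos theorem [MT] on excluded patterns. Theorem B assumes no heredity, and there need not be an excluded pattern. For example, the grids $[n]^2$ with their two lexicographic orders form an NIP class containing every permutation as a pattern.

### Method

Gehret and Kaplan [GK] describe distality as control by linear orders, "either overtly or covertly". Extending Hieronymi and Nell [HN], they prove that distality survives the addition of unary functions, provided that there is quantifier elimination and two further conditions hold.

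Their criterion, applied to unary functions on a dense order, produces $D$ (Section 6). For the obstruction, we prove a result that resembles their description: every finite set in a distal structure has a linear order whose intervals are cut out by unions of polylogarithmically many uniformly definable sets (Section 3). Distality implies NIP, and NIP limits the ways in which two such orders can interleave (Sections 2 and 4). There are too many cubic graphs to meet this limit (Section 5). The idea of counting cubic graphs in this way comes from the theory of twin-width [B+1].

Throughout, $\log$ has base 2, $[n]=\{1,\dots,n\}$, and an *interval* is a nonempty convex set.

## 2. Counting pairs of linear orders

The *VC-dimension* of a 0/1 matrix is that of its set of rows, viewed as subsets of the set of columns. Bounds of the following kind are known [ABBM]. We include a short proof.

**Lemma 2.1.** *Let $d\ge1$ and $\eta=1/(d+2)$. There is $C_d\ge1$ such that, for all $n\ge1$, at most $2^{C_dn^{2-\eta}}$ matrices in $\{0,1\}^{n\times n}$ have VC-dimension at most $d$.*

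*Proof.* We may assume $n\ge2$. Put $r=\lceil n^{1/(d+1)}\rceil$ and $\Delta=3n\ln n/r$.

Given such a matrix, choose $r$ columns independently and uniformly. Two rows at Hamming distance at least $\Delta$ agree on these columns with probability at most $e^{-r\Delta/n}=n^{-3}$. So for some choice of columns, any two rows that agree on them are at distance less than $\Delta$.

By the Sauer–Shelah lemma, the rows have at most $K=(r+1)^d$ restrictions to these columns. Hence there is a list of $K$ vectors such that every row is within distance $\Delta$ of a vector on the list. The number of matrices is therefore at most
$$2^{nK}\bigl(K(n+1)^{\Delta}\bigr)^n .$$
The logarithm of this number is $O_d\bigl(n^{2-1/(d+1)}\log^2n\bigr)=O_d(n^{2-\eta})$. ∎

A *bi-order* is a finite set $S$ with two linear orders $<_1$ and $<_2$. Its *intersection matrix* has a row for each $<_1$-interval $I$ and a column for each $<_2$-interval $J$. The entry is 1 exactly when $I\cap J\neq\emptyset$.

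Call $S$ *$(d,L)$-tame* if its intersection matrix is the entrywise OR of $L$ matrices, each of VC-dimension at most $d$.

If $S$ is $(d,L)$-tame and $S'$ is an interval of either order, then $S'$ with the induced orders is $(d,L)$-tame. Indeed, suppose that $S'$ is a $<_1$-interval. A $<_1$-interval $I$ of $S'$ is then a $<_1$-interval of $S$. A $<_2$-interval $J$ of $S'$ equals $S'\cap\widehat J$, where $\widehat J$ is its $<_2$-convex hull in $S$. Thus $I\cap J=I\cap\widehat J$, and the intersection matrix of $S'$ is a submatrix of that of $S$. The other case is symmetric.

**Proposition 2.2.** *For each $d\ge1$ there are $\beta\in(0,1)$ and $C$ such that, for all $m,L\ge1$, the number of isomorphism types of $(d,L)$-tame bi-orders with $m$ points is at most*
$$2^{Cm(\log m)^{\beta}(\log 2L)^{1-\beta}}.$$

The proof contracts blocks, as in Klazar's argument [Kl], and then recurses on both the rows and the columns. With blocks of size $m^{1/2}$ this would give nothing. Lemma 2.1 lets us use blocks of size $m^\gamma$ with $\gamma<1/2$.

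*Proof.* Take $\eta$ and $C_d$ from Lemma 2.1. Choose $\gamma\in(0,1/2)$ so close to $1/2$ that
$$\kappa:=1-(1-\gamma)(2-\eta)>0 .$$
Put $\beta=1/\log(1/\gamma)<1$ and $m_0=(16C_dL)^{1/\kappa}\ge16$. Let $t(m)$ be the maximum of 1 and the number to be bounded.

Let $m>m_0$, and put $b=\lfloor m^\gamma\rfloor$ and $n=\lceil m/b\rceil\le4m^{1-\gamma}$. Fix positive integers $m_1,\dots,m_n\le b$ with sum $m$. Given a $(d,L)$-tame bi-order $S$ with $m$ points, cut it into consecutive $<_1$-intervals $I_1,\dots,I_n$ of these sizes. Also cut it into consecutive $<_2$-intervals $J_1,\dots,J_n$ of these sizes. Record:

- (a) which sets $I_i\cap J_j$ are nonempty;
- (b) the sizes of the nonempty ones;
- (c) the isomorphism types of the $2n$ bi-orders $I_i$ and $J_j$.

These data determine $S$ up to isomorphism. To see this, give the name $(i,j,k)$ to the $k$-th point of $I_i\cap J_j$ in the order $<_1$. The set of names is determined by (a) and (b).

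When $I_i$ is listed in the order $<_2$, its first $|I_i\cap J_1|$ points lie in $J_1$, the next $|I_i\cap J_2|$ lie in $J_2$, and so on. So the data determine the name of each point of the abstract bi-order $I_i$, and hence the order $<_1$ on these names. Since $I_1<_1\dots<_1I_n$, they determine $<_1$ on all names. Likewise, listing $J_j$ in the order $<_1$ reveals the name of each of its points, so the data determine $<_2$ on all names.

The matrix in (a) is a submatrix of the intersection matrix. By Lemma 2.1, the logarithm of the number of possibilities for it is at most
$$LC_dn^{2-\eta}\le16LC_d\,m^{1-\kappa}\le m .$$
Given (a), item (b) is a composition of $m$, so there are at most $2^m$ possibilities for it. The bi-orders in (c) are $(d,L)$-tame. Therefore
$$t(m)\le4^m\prod_{i=1}^nt(m_i)^2 .$$

Set $g(m)=2+(\log t(m))/m$. The last inequality gives
$$g(m)\le2\max_{1\le m'\le m^\gamma}g(m')\qquad(m>m_0).$$
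For $m\le m_0$, the bound $t(m)\le m!$ gives $g(m)\le2\log m_0$. By induction on $j\ge0$,
$$\log m\le\gamma^{-j}\log m_0\quad\Longrightarrow\quad g(m)\le2^{j+1}\log m_0 .$$
For $m>m_0$, the least such $j$ satisfies $2^{j-1}<(\log m/\log m_0)^\beta$. Hence
$$\log t(m)\le4m(\log m)^\beta(\log m_0)^{1-\beta}.$$
This also holds for $m\le m_0$, since $\log t(m)\le m\log m$. Finally, $\log m_0=O_d(\log2L)$. ∎

## 3. Linear orders on finite sets in a distal structure

Fix a distal structure $N$. We use two standard facts. First, $N$ is NIP [GK, Proposition 2.8]. Second, $N$ has strong honest definitions.

**Fact 3.1** ([ChS, Theorem 21]; see also [ACGZ, §1.1]). *For every formula $\varphi(x;y)$ there is a formula $\theta(x;y_1,\dots,y_k)$ with the following property. For every finite $B\subseteq N^y$ with $|B|\ge2$ and every $a\in N^x$, there is $\bar b\in B^k$ such that $a\in\theta(N;\bar b)$ and each formula $\varphi(x;b)$ with $b\in B$ has constant truth value on $\theta(N;\bar b)$.*

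The next lemma is a form of the definable strong Erdős–Hajnal property of [CS1] for equality. We prove it by random sampling, in the style of [ClS].

**Lemma 3.2.** *For each tuple of variables $x$ there are a formula $\theta(x;y)$ and $\delta\in(0,1/2]$ such that, for every finite $Z\subseteq N^x$ with $|Z|\ge2$, some parameter $b$ satisfies*
$$\delta|Z|\le|Z\cap\theta(N;b)|\le|Z|/2 .$$

*Proof.* Apply Fact 3.1 to equality of $x$-tuples, obtaining $\theta(x;y_1,\dots,y_k)$ with $k\ge1$. Choose $r>k$ with $r^k2^{k-r}+2^{1-r}<1$, and put $\delta=1/(2r^k)$.

If $|Z|<2r$, apply Fact 3.1 with $B=Z$ and any $a\in Z$. The resulting instance of $\theta$ defines $\{a\}$, which suffices.

Otherwise, sample $z_1,\dots,z_r$ independently and uniformly from $Z$, and let $B=\{z_1,\dots,z_r\}$. Fix indices $i_1,\dots,i_k$. By conditioning on $z_{i_1},\dots,z_{i_k}$, the probability that $\theta(N;z_{i_1},\dots,z_{i_k})$ contains more than half of $Z$ and misses $B$ is at most $2^{k-r}$. The probability that $|B|=1$ is at most $2^{1-r}$.

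So we can fix a sample with $|B|\ge2$ such that every set $\theta(N;\bar b)$, $\bar b\in B^k$, that misses $B$ contains at most half of $Z$. By Fact 3.1, the sets of this form that miss $B$ cover $Z\setminus B$. There are at most $r^k$ of them, and $|Z\setminus B|\ge|Z|/2$. One of them therefore contains at least $\delta|Z|$ points of $Z$. ∎

**Proposition 3.3.** *For each tuple of variables $x$ there are a formula $\chi(x;z)$ and a constant $C$ with the following property. Every finite $X\subseteq N^x$ with $|X|\ge2$ has a linear order in which each interval is a union of at most $C(\log|X|)^C$ sets of the form $X\cap\chi(N;c)$.*

The order itself need not be uniformly definable.

*Proof.* Take $\theta(x;y)$ and $\delta$ from Lemma 3.2. Apply Fact 3.1 to $\theta$, obtaining $\chi(x;y_1,\dots,y_\ell)$.

Starting with $X$, repeatedly split each set $Z$ with at least two points into $Z\cap\theta(N;b)$ and $Z\setminus\theta(N;b)$, as in Lemma 3.2. Both parts are nonempty and have size at most $(1-\delta)|Z|$. We obtain a binary tree of depth $h=O(\log|X|)$ whose leaves are the singletons of $X$. Order the leaves from left to right.

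Each interval $I$ is a union of at most $2h$ nodes. This is clear for $I=X$. Otherwise, consider the maximal nodes contained in $I$. They have distinct parents, and each parent straddles one of the two ends of $I$. At each depth, at most two nodes do so.

Now let $Z$ be a node. Let $B$ be the set of parameters used on the path from the root to $Z$, enlarged if necessary so that $2\le|B|\le h+2$. For $a\in X$, membership in $Z$ depends only on the truth values of $\theta(a;b)$ for $b\in B$. By Fact 3.1, each $a\in Z$ therefore lies in a set
$$X\cap\chi(N;\bar b)\subseteq Z\qquad\text{with }\bar b\in B^\ell .$$
So $Z$ is a union of at most $(h+2)^\ell$ such sets, and each interval is a union of at most $2h(h+2)^\ell$ of them. ∎

## 4. Proof of Theorem B

Let $s$ be large, and let $A\in\mathcal A$ have size at most $s$ and universe $X$. Discarding finitely many isomorphism types, we assume $|X|\ge2$.

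In case (i), identify $A$ with its definable copy in the distal structure, and order $X$ by Proposition 3.3. In case (ii), work in the given ordered expansion of $A$, and let $\chi(x;z,z')$ be $z\le x\le z'$. In both cases, every interval of $X$ is a union of at most $L_0$ subsets of $X$ cut out by instances of $\chi$. Here $L_0=(\log s)^{O(1)}$ is an integer, and neither $L_0$ nor $\chi$ depends on $A$.

Fix a relation symbol $R$ of arity $k$, and suppose that $S=R^A\subseteq X^k$ is nonempty. For $i\in[k]$, let $<_i$ be the lexicographic order on $X^k$ that compares coordinate $i$ first and then the other coordinates in their usual order.

**Claim.** *For $2\le i\le k$, the bi-order $(S,<_1,<_i)$ is $(d,L)$-tame, where $L=(2kL_0^k)^2$ and $d$ does not depend on $A$ or $s$.*

*Proof.* For a tuple of parameters $u=(u_1,\dots,u_k)$, put
$$S_u=\Bigl\{(a_1,\dots,a_k)\in S:\ \bigwedge_{j=1}^k\chi(a_j;u_j)\Bigr\}.$$
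An interval of a lexicographic order on $X^k$ is a union of at most $2k$ products of intervals of $X$. So every interval of $S$, in any of our orders, is a union of $L_1=2kL_0^k$ sets $S_u$, with repetitions allowed. For each $<_1$-interval $I$ and each $<_i$-interval $J$, fix representations
$$I=\bigcup_{p=1}^{L_1}S_{u(I,p)},\qquad J=\bigcup_{q=1}^{L_1}S_{v(J,q)} .$$

The condition $S_u\cap S_v\ne\emptyset$ is expressed by a single formula. In case (i) it is
$$\exists x_1\dots\exists x_k\Bigl(\rho_R(x_1,\dots,x_k;w)\wedge\bigwedge_{j=1}^k\bigl(\xi(x_j;w)\wedge\chi(x_j;u_j)\wedge\chi(x_j;v_j)\bigr)\Bigr),$$
with its variables partitioned as $(u;\,v,w)$. In case (ii), replace $\rho_R$ by $R$ and omit $\xi$ and $w$. By NIP, this formula has VC-dimension at most some $d\ge1$ that is independent of $A$.

For fixed $p$ and $q$, the matrix whose $(I,J)$ entry records whether $S_{u(I,p)}\cap S_{v(J,q)}\ne\emptyset$ thus has VC-dimension at most $d$. The intersection matrix is the OR of these $L_1^2$ matrices. ∎

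Identify the ordered set $X$ with $[n]$, where $n\le s$. Then $S\subseteq[n]^k$ is determined by the following data:

- for each $i\in[k]$, the sequence $\bigl(|\{a\in S:a_i=j\}|\bigr)_{j\in[n]}$;
- for $2\le i\le k$, the isomorphism type of $(S,<_1,<_i)$.

Indeed, consider the $p$-th element of $S$ in the order $<_1$. The bi-orders give its position in each order $<_i$. Since $<_i$ sorts by coordinate $i$ first, the $i$-th sequence then gives its $i$-th coordinate.

Each sequence has $n\le s$ nonnegative integer terms with sum at most $s$, so there are at most $2^{2s}$ possibilities for it. By the Claim and Proposition 2.2, the logarithm of the number of possibilities for each bi-order is
$$O\bigl(s(\log s)^\beta(\log\log s)^{1-\beta}\bigr).$$
The language is finite, so one $\beta\in(0,1)$ works for all relation symbols. Taking all relations and all $n\le s$ into account, the logarithm of the number of isomorphism types satisfies a bound of the same form. Any positive $\varepsilon<1-\beta$ now works. ∎

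## 5. The structure $M$

### 5.1. Many cubic graphs

Let
$$\Gamma=\langle\sigma_1,\sigma_2,\sigma_3\mid\sigma_1^2=\sigma_2^2=\sigma_3^2=1\rangle .$$
This group has a free subgroup of index 2, so it is residually finite. For each $r\ge2$, fix a finite quotient $Q_r$ whose kernel contains no nontrivial element of word length at most $r$. Put $q_r=|Q_r|$. The Cayley graph of $Q_r$, with edges $\{u,\sigma_iu\}$, is simple and cubic. Also $q_r\ge4$ and $q_r\to\infty$.

Write $q=q_r$, $t=q^{17}$ and $n=n_r=qt$. For each of the $3q/2$ edges $\{u,\sigma_iu\}$, choose a bijection between $\{u\}\times[t]$ and $\{\sigma_iu\}\times[t]$. Let $\sigma_i$ act on these two sets by this bijection and its inverse. We call the resulting $\Gamma$-set $Q_r\times[t]$ an *$r$-lift*. Its *graph* has the edges $\{x,\sigma_ix\}$, and is simple and cubic.

The projection of an $r$-lift to $Q_r$ is equivariant. Hence no nontrivial element of length at most $r$ fixes a point of an $r$-lift.

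**Lemma 5.1.** *The graphs of the $r$-lifts represent at least $2^{(n_r\log n_r)/3}$ isomorphism types.*

*Proof.* The $(t!)^{3q/2}$ choices give distinct graphs on the same $n$ vertices. Each isomorphism type occurs at most $n!$ times. So the logarithm of the number of types is at least
$$\tfrac32n\log(t/e)-n\log n=\tfrac12n\log n-\tfrac32n\log(eq).$$
Since $\log(eq)\le2\log q=\tfrac19\log n$, this is at least $\tfrac13n\log n$. ∎

A cubic graph on $n$ vertices has size $4n$ as a relational structure. For every $\varepsilon>0$ and all large $n$,
$$\tfrac13n\log n>4n(\log4n)^{1-\varepsilon}.$$
Consequently:

$(*)$ *No class containing the graphs of all $r$-lifts, for all $r\ge2$, satisfies (i) or (ii) of Theorem B.*

In particular, Corollary C holds.

### 5.2. Definition of $M$ and proof of Theorem A(3)

List all the lifts, for all $r\ge2$, as pairwise disjoint $\Gamma$-sets $(X_p)_{p\in P}$. The index set $P$ is countably infinite, and each $r$ contributes finitely many indices. Put
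$$M=P\sqcup\bigsqcup_{p\in P}X_p .$$
Let $\Gamma$ act trivially on $P$, and define $\pi(x)=p$ for $x\in X_p\cup\{p\}$. The language of $M$ consists of $\sigma_1,\sigma_2,\sigma_3,\pi$ and a constant for each element of $M$.

Let $E$ be the graph on $M$ with edges $\{x,\sigma_ix\}$ and $\{x,\pi(x)\}$ for $x\notin P$. Thus $(M,E)$ is a disjoint union of cones over finite cubic graphs. The graph induced on the neighbourhood of $p\in P$ is the graph of $X_p$.

Let $G\equiv(M,E)$. For each finite graph $H$, the statement "some vertex has a neighbourhood inducing a copy of $H$" is first-order. So the graph of every lift occurs as a neighbourhood in $G$. If $G$ were definable in a distal structure, these graphs would be uniformly definable there, contrary to $(*)$.

Every model of $\operatorname{Th}(M)$ defines such a graph $G$. This proves Theorem A(3). ∎

### 5.3. Proof of Theorem A(1)

The set $P$ is defined by $\pi(x)=x$, and the *fibre* $X_p$ is defined by $\pi(x)=p\wedge x\neq p$. We keep this notation in other structures. The construction gives two finiteness properties.

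- **(F1)** Each $g\in\Gamma\setminus\{1\}$ has only finitely many fixed points outside $P$, and these are named by constants.
- **(F2)** For each $n$, only finitely many fibres have at most $n$ points.

Let $N\succeq M$. By (F1), every point outside $M\cup P(N)$ has a free $\Gamma$-orbit. A fibre over a point of $P(M)$ is finite and contained in $M$. By (F2), every other fibre is infinite.

**Lemma 5.2.** *$\operatorname{Th}(M)$ has quantifier elimination.*

*Proof.* Let $N$ and $N'$ be $\aleph_1$-saturated models, and let $f:A\to A'$ be an isomorphism between countable substructures. Both substructures contain $M$, and $f$ fixes $M$. It suffices to extend $f$ to any given $a\in N\setminus A$.

If $a\in P(N)$, then $A\cup\{a\}$ is a substructure. Send $a$ to any point of $P(N')\setminus A'$.

Otherwise, by the first case we may assume $p=\pi(a)\in A$. Since $a\notin M$, we have $p\notin M$. So the fibre over $f(p)$ is infinite, and by saturation it contains some $a'\notin A'$. The orbits of $a$ and $a'$ are free, and are disjoint from $A$ and $A'$ respectively. Extend $f$ by $ga\mapsto ga'$ for $g\in\Gamma$. ∎

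By Lemma 5.2, the non-realized 1-types over a model $N$ are:

- one type containing $x\in P$;
- for each infinite fibre $X_p$ of $N$, one type containing $x\in X_p$;
- one type saying that $x\notin P$ and $\pi(x)\notin N$.

So the theory is ω-stable, and $P$ and the infinite fibres are strongly minimal. A saturated model has infinitely many infinite fibres, so the Morley rank is at least 2. Only one global 1-type has rank greater than 1, so the Morley rank is exactly 2.

A formula $\varphi(x;y)$ is *normal* if any two of its instances define equal or disjoint sets. By [HP], a stable theory is one-based if every partitioned formula is equivalent to a Boolean combination of normal formulas (see also [CS2, §2.1]).

In our language, an atomic formula involves only $x$, or involves only $y$, or has the form $t(x_i)=t'(y_j)$ for terms $t,t'$. Each of these is normal. By Lemma 5.2, the theory is one-based. ∎

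## 6. The distal structure $D$

We pad every fibre with infinitely many free orbits and then order the result randomly. Put
$$D=M\sqcup(P\times\Gamma\times\mathbb N),\qquad g(p,h,n)=(p,gh,n),\qquad\pi(p,h,n)=p .$$
Keep the constants for the elements of $M$. Then $M$ is a substructure of $D$, and (F1) holds in $D$.

Give the elements of $D$ independent uniform labels in $(0,1)$. Almost surely the labels are distinct, and the order they induce has the following properties.

- **(O1)** It is dense without endpoints, and $P$ is dense in it.
- **(O2)** For every $p\in P$, all distinct $g_1,\dots,g_k\in\Gamma$, and all nonempty open intervals $U_1,\dots,U_k$, there is $x$ in the fibre over $p$ with $g_jx\in U_j$ for all $j$.

Property (O1) holds because $P$ is infinite. For (O2), it suffices to consider intervals of labels with rational endpoints, which gives countably many requirements. For each requirement, the points $x=(p,1,n)$ with $n\in\mathbb N$ provide independent trials with the same positive probability of success.

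Fix such an order and add it to the language of $D$. Properties (O1) and (O2) are first-order schemes, so they hold in every model of $\operatorname{Th}(D)$.

**Lemma 6.1.** *$\operatorname{Th}(D)$ has quantifier elimination.*

*Proof.* As before, let $f:A\to A'$ be an isomorphism between countable substructures of $\aleph_1$-saturated models $N$ and $N'$, and let $a\in N\setminus A$.

If $a\in P(N)$, use (O1) and saturation to find $a'\in P(N')$ in the cut over $A'$ corresponding to that of $a$ over $A$. Send $a$ to $a'$.

Otherwise we may assume $p=\pi(a)\in A$. The orbit of $a$ is disjoint from $A$, and it is free by (F1). We need a point $a'$ in the fibre over $f(p)$ such that $f$, extended by $ga\mapsto ga'$, preserves the strict order. By saturation, it is enough to treat a finite set $A_0\subseteq A$ and finitely many points $g_1a<\dots<g_ka$.

By density, there are nonempty open intervals $U_1<\dots<U_k$ in $N'$ such that each point of $U_j$ has the same position relative to $f(A_0)$ as $g_ja$ has relative to $A_0$. Now apply (O2). ∎

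We use the following one-sorted form of the Gehret–Kaplan criterion. Their statement requires only a special case of condition (3). Angle brackets denote generated $\mathcal L$-substructures.

**Fact 6.2** ([GK, Distal Criterion 2.6], extending [HN, Theorem 2.1]). *Let $T$ be a complete distal $\mathcal L$-theory, let $\mathfrak F$ be a set of new unary function symbols, and let $T'\supseteq T$ be a complete $(\mathcal L\cup\mathfrak F)$-theory. Then $T'$ is distal if the following conditions hold.*

1. *$T'$ has quantifier elimination.*
2. *For every $\mathfrak f\in\mathfrak F$, every $(\mathcal L\cup\mathfrak F)$-substructure $A$ of a model of $T'$, and every finite tuple $c$ in that model, there is a finite tuple $d$ from $\mathfrak f(\langle A,c\rangle)$ with $\mathfrak f(\langle A,c\rangle)\subseteq\langle\mathfrak f(A),d\rangle$.*
3. *Let $\mathfrak f\in\mathfrak F$ and let $u,v$ be $\mathcal L$-terms. In a model of $T'$, let $(a_i)_{i\in I}$ be an indiscernible sequence of tuples, where $I=I_1+(i_0)+I_2$ with $I_1,I_2$ infinite. Suppose that $(a_i)_{i\ne i_0}$ is indiscernible over a tuple $b$. If $\mathfrak f(u(a_i,b))=v(a_i,b)$ for all $i\ne i_0$, then this equation also holds for $i=i_0$.*

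**Proposition 6.3.** *$D$ is distal.*

*Proof.* Let $\mathcal L$ consist of the order and the constants. The $\mathcal L$-reduct of $D$ is o-minimal, hence distal [Si]. Put $\mathfrak F=\{\sigma_1,\sigma_2,\sigma_3,\pi\}$.

Condition (1) is Lemma 6.1. For (2), the set $\langle A,c\rangle$ consists of $A$ and the entries of $c$, so we can take $d=\mathfrak f(c)$.

For (3), each $\mathcal L$-term is a variable or a constant. If neither $u$ nor $v$ is a coordinate of $a_i$, the equation does not depend on $i$. If both are, it holds at $i_0$ by indiscernibility.

If exactly one is, the equation has the form $t(a_i)=b'$, where $t$ is a term of the full language and $b'$ does not depend on $i$. Then $t(a_i)=t(a_j)$ for $i<j$ in $I_1$. By indiscernibility this holds for all $i<j$ in $I$, so $t(a_{i_0})=b'$. ∎

By Lemma 5.2, every definable subset of $M^k$ is defined by a quantifier-free formula. Since $M$ is a substructure of $D$ in the language of $M$, that formula defines in $D$ a set whose intersection with $M^k$ is the given set. This proves Theorem A(2), and completes the proof of Theorem A. ∎

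## 7. Concluding remarks

The distal structure $D$ contains every graph used to obstruct a distal expansion of $M$. The difference is that in $M$ their vertex sets are uniformly definable, so the existential formula of Section 4 can quantify over them.

The example therefore depends on the failure of elimination of $\exists^\infty$. I do not know whether every one-based theory without the finite cover property has a distal expansion. I also do not know whether the bound in Theorem B can be improved to $2^{O(s)}$. The cases $k\ge2$ of [T2, Problem 5.24], which concern strongly $k$-distal expansions, are not treated here.
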